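\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\title{\bf On proportional words in the support of the free Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two words in the support of the free Lie algebra over a field are called proportional if their coefficients have a fixed ratio in all Lie polynomials. Twin and anti-twin words correspond to the ratios $1$ and $-1$. We determine all proportional pairs in characteristic zero. Apart from a word and its reversal, there are four infinite families and seven sporadic pairs. This extends Michos's classification of twin and anti-twin words, and corrects it by one infinite family and one sporadic pair. In characteristic $p>0$ we determine the support and the proportional pairs among all words with no factor $a^kba^{p-k}$, $0<k<p$. Exactly one further pair appears, for $p=5$.
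\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet and $K$ a commutative ring with unity. We regard the free Lie algebra $\Lie_K(A)$ as the Lie subalgebra generated by $A$ in the free associative algebra $K\langle A\rangle$, and write $(P,w)$ for the coefficient of a word $w$ in a polynomial $P$. A word $w$ lies in the {\em support} of $\Lie_K(A)$ if $(P,w)\neq0$ for some $P\in\Lie_K(A)$. Words $u,v$ are {\em twin} if $(P,u)=(P,v)$ for all $P\in\Lie_K(A)$, and {\em anti-twin} if $(P,u)=-(P,v)$ for all such $P$. Sch\"utzenberger asked the following questions, both for $K=\Z$ and for $K=\Z_m=\Z/(m)$ (see \cite[\S1.6.1]{Reut} and \cite{Mich1}).

\begin{problem}\label{pr:1}
Which words lie in the support of $\Lie_K(A)$?
\end{problem}

\begin{problem}\label{pr:2}
Which pairs of words are twin or anti-twin?
\end{problem}

Over $\Z$, Duchamp and Thibon \cite{DT} proved that the words outside the support are the powers $a^n$, $n>1$, of letters and the palindromes of even length; see \cite{DLL} for a partially commutative version. Over $\Z_m$, Michos \cite{Mich1} reformulated both problems in terms of the adjoint of the left-normed bracketing, treated the words $a^kba^l$, and gave sufficient conditions for membership of the support.

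The main theorem of \cite{Mich2} asserts that in characteristic zero two words $u,v$ of the support can be twin or anti-twin only if $v$ is $u$ or its reversal $\tilde u$. This needs a correction. The shuffle product of $a$ and $aba^2ba^2$ is
\[ 2\,a^2ba^2ba^2+3\,aba^3ba^2+3\,aba^2ba^3 .\]
It is orthogonal to all Lie polynomials \cite{Ree}, and its first word is an even palindrome. Hence $aba^3ba^2$ and $aba^2ba^3$ are anti-twin. (In the arXiv version of \cite{Mich2}, the formula for $P_{k+1}$ in Corollary 3.5 lacks a term when $l=k+1$, and it is applied in that case in \S10.)

We solve a more general problem. Let $K$ be a field of characteristic $p\ge0$. Two words $u,v$ of the support are {\em proportional}, written $u\sim v$, if there is a {\em ratio} $c\in K$ with $(P,u)=c\,(P,v)$ for all $P\in\Lie_K(A)$. A word is {\em $p$-regular} if it has no factor $a^kba^l$ with $a\ne b$ letters, $k,l\ge1$ and $k+l=p$. Thus every word is $0$-regular. A word of length at least two is {\em null} if it is a power of a letter or a palindrome of even length. When $p=2$ we call all palindromes of length at least two null.

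\begin{theorem}\label{th:supp}
Over a field of characteristic $p\ge0$, a non-empty $p$-regular word lies in the support if and only if it is not null.
\end{theorem}

Write $\w{k_0,k_1,\dots,k_r}=a^{k_0}ba^{k_1}\cdots ba^{k_r}$. Let $\alpha_n$ be the prefix of length $n$ of $abab\cdots$. Let $\beta_n$ be the prefix of length $n$ of $abbaabba\cdots$ if $n\equiv2\pmod4$, and of $aabbaabb\cdots$ otherwise. Consider the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|l}
 & u & v & \text{ratio} & \text{conditions}\\ \hline
\mathrm{F1} & \w{i,N-i} & \w{j,N-j} & (-1)^{i-j}\binom Ni\big/\binom Nj & 0\le i,j\le N\\
\mathrm{F2} & \w{i,j+1,h} & \w{i,j,h+1} & -(2i+2)/(j+1) & j\text{ even},\ h=i\\
 & & & -(i+2)/(j+1) & j\text{ even},\ h=i+1\\
\mathrm{F3} & \alpha_n & \beta_n & (-1)^{\lfloor (n+1)/4\rfloor}2^{\lfloor (n-1)/2\rfloor} & n\ge5\\
\mathrm{F4} & (aba)^r & (a^2b)^r & -2 & r\ge3\text{ odd}\\ \hline
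\mathrm{S1} & \w{0,2,1,0} & \w{0,3,0,0} & -2 & \\
\mathrm{S2} & \w{0,4,2,0} & \w{0,3,3,0} & -3/4 & \\
\mathrm{S3} & \w{1,3,2,0} & \w{0,3,2,1} & -1 & \\
\mathrm{S4} & \w{1,2,1,2} & \w{0,3,0,3} & 6 & \\
\mathrm{S5} & \w{1,3,2,3} & \w{2,3,2,2} & -2/3 & \\
\mathrm{S6} & \w{1,4,2,2} & \w{1,3,3,2} & -3/4 & \\
\mathrm{S7} & \w{2,4,2,4} & \w{3,3,3,3} & 9/16 & \\
\mathrm{S8} & \w{2,0,2,1} & \w{2,0,0,3} & 3 & p=5
\end{array}
\]
A pair $(u,v)$ is {\em trivial} if $v\in\{u,\tilde u\}$. A non-trivial pair is {\em exceptional} if it comes from the table by renaming the two letters, reversing either word, or interchanging the words. Our main result is the following.

\begin{theorem}\label{th:main}
Over a field of characteristic $p\ge0$, two $p$-regular words of the support are proportional if and only if they form a trivial or an exceptional pair. The ratios are those in the table. In particular, this determines all proportional pairs in characteristic zero.
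\end{theorem}

Reversing a word of length $n$ multiplies its coefficient in any Lie polynomial by $(-1)^{n-1}$. So the next statement answers Problem~\ref{pr:2} over $\Z$.

\begin{corollary}\label{cor:Z}
In characteristic zero the pairs
\[ \bigl(a^{j-1}ba^{j+1}ba^{j},\ a^{j-1}ba^{j}ba^{j+1}\bigr)\quad(j\ge2\text{ even})\qquad\text{and}\qquad\bigl(aba^3ba^2b,\ ba^3ba^2ba\bigr) \]
are anti-twin. Every non-trivial twin or anti-twin pair in the support comes from one of these by renaming letters, reversing or interchanging the words.
\end{corollary}

Let $\gamma(w)\ge0$ generate the ideal $\{(P,w):P\in\Lie_\Z(A)\}$.

\begin{corollary}\label{cor:Zm}
Let $p$ be any prime divisor of $m$, and let $u,v$ be non-empty $p$-regular words that are not null in characteristic $p$. Then $u$ and $v$ lie in the support of $\Lie_{\Z_m}(A)$. They are twin (resp.\ anti-twin) over $\Z_m$ if and only if they form a trivial pair or an exceptional pair other than {\rm S8}, with a rational ratio $c$ such that $m$ divides $(c-1)\gamma(v)$ (resp.\ $(c+1)\gamma(v)$).
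\end{corollary}

For odd $p$ the excluded factors $a^kba^{p-k}$ are not null, yet they lie outside the support by F1. So the $p$-regular words form the largest factor-closed set on which Theorem~\ref{th:supp} holds. They include all words of length at most $p$. We do not solve the modular problems for the remaining words, where the answer involves further congruence conditions (see \S\ref{s:irr}).

The proofs are by induction on the length and do not use the main theorem of \cite{Mich2}. From that paper we take the idea of expanding a word according to the powers of a letter at its two ends, and comparing the first and last non-zero terms. The family F1 is \cite[Lemma 2.8]{Mich1}, and a few instances of F2 and F3 are observed in \cite[\S3 and \S7]{Mich2}.

After the preliminaries of \S2, we give this expansion in \S3, together with a lemma that allows division by multiples of $p$, and prove Theorem~\ref{th:supp}. In \S4 we treat words with at most two letters other than $a$ and verify the table. The induction step occupies \S5--\S8 for $p\ne2$ and \S9 for $p=2$. The proof is completed in \S10.

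\section{Preliminaries}

Since $\Lie_K(A)$ is spanned by Lie polynomials with integer coefficients, we may take $K=\Q$ or $K=\F_p$. We say {\em regular} for $p$-regular. When $p=0$, any condition ``$<p$'' is regarded as true and any condition ``$\ge p$'' as false. Factors and reversals of regular words are regular. If $a^eba^f$ is regular, then $ef=0$ or $e+f<p$, so $\binom{e+f}{e}\ne0$ in $K$.

Extend $(\cdot,\cdot)$ to the scalar product for which the words are orthonormal. As in \cite{Mich2}, $P\equiv Q$ means that $P-Q$ is orthogonal to $\Lie_K(A)$. Since $\Lie_K(A)$ is graded by multi-degree, proportional words have the same multi-degree.

For words $x,w$, let $x^{-1}w$ be $w$ with the prefix $x$ removed, or $0$ if $x$ is not a prefix of $w$. Define $wx^{-1}$ symmetrically and extend both bilinearly. For a Lie polynomial $R$ put
\[ \p_RP=R^{-1}P-PR^{-1},\qquad\text{so that}\qquad(\p_RP,Q)=(P,[R,Q]). \]

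\begin{lemma}\label{l:basic}
{\rm(i)} If $P\equiv0$ then $\p_RP\equiv0$. If $P$ is homogeneous of degree at least two and $\p_xP\equiv0$ for all $x\in A$, then $P\equiv0$.

{\rm(ii)} We have $\tilde w\equiv(-1)^{|w|-1}w$, and $w\equiv0$ if $w$ is null.

{\rm(iii)} Let $P$ be homogeneous, each of its words having at least two letters other than $a$. If $\p_b\p_a^jP\equiv0$ for all $b\ne a$ and $j\ge0$, then $P\equiv0$.
\end{lemma}

\begin{proof}
Part (i) holds because the brackets $[x,Q]$, with $x\in A$ and $Q\in\Lie_K(A)$, span the components of degree at least two. The reversal formula follows from (i) by induction. It shows that even palindromes are $\equiv0$ over $\Z$, hence over $K$. Every $\p_x$ kills the powers of a letter, and $\p_xw\equiv2x^{-1}w$ for an odd palindrome $w$. This proves (ii). For (iii), use (i) to get $\p_a^jP\equiv0$ by descending induction on $j$.
\end{proof}

The next lemma is a form of the conjugacy theorem of Lyndon and Sch\"utzenberger \cite[\S1.3]{Loth}.

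\begin{lemma}\label{l:words}
Let $t\ge1$ and let $x$ be a word.

{\rm(i)} If $xba^t$ and $\tilde xba^t$ are both palindromes, or are reversals of each other, then $x=\tilde x$.

{\rm(ii)} If $x$ and $xba^t$ are palindromes, then $x=(a^tb)^sa^t$ for some $s\ge0$.
\end{lemma}

\begin{proof}
Put $g=a^tb$. In (i), each of $x,\tilde x$ is a prefix of $gx$ or of $g\tilde x$. Hence both are prefixes of $ggg\cdots$, and they are equal. In (ii), $xba^t=gx$ is a prefix of $ggg\cdots$ for the same reason.
\end{proof}

For letters $a\ne b$ we put
\[ R_j=R_j(b)=(\ad a)^j(b)=\sum_{e+f=j}(-1)^f\binom je a^eba^f . \]
By Lazard elimination \cite[Chapter 0]{Reut}, $\Lie_K(A)$ is the sum of $Ka$ and the Lie algebra generated by the $R_j(b)$ with $j\ge0$ and $b\ne a$.

\section{Calculation of $\p_b\p_a^j$}

Fix a letter $a$. A word that is not a power of $a$ is uniquely $w=a^kza^l$, where $z$ begins and ends with letters other than $a$. We call $z$ the {\em core} and $k,l$ the {\em end runs} of $w$. Suppose that $|z|\ge2$, and put
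\[ \eps=(-1)^{|z|-1},\qquad\Phi_t(w)=\Bigl(\binom lt z+\eps\binom kt\tilde z\Bigr)a^t\quad(t\ge0). \]
We have $\p_a^jw=\sum(-1)^f\binom je a^{k-e}za^{l-f}$, summed over $e+f=j$ with $e\le k$ and $f\le l$. Apply $\p_b$ with $b\ne a$, and reverse the term in which $b$ is removed on the right. For $t=k+l-j\ge0$ this gives, over $\Z$,
\begin{equation}\label{e:exp}
\p_b\p_a^jw\ \equiv\ (-1)^{j-k}\,b^{-1}\Bigl(\binom jk z+\eps\binom jl\tilde z\Bigr)a^t\ =\ (-1)^{j-k}\frac{j!\,t!}{k!\,l!}\;b^{-1}\Phi_t(w).
\end{equation}
This is essentially the Pascal-type recursion of \cite{Mich1,Mich2}. Note that $b^{-1}\Phi_0(w)\equiv\p_bz$. We shall need to cancel the numerical factor in \eqref{e:exp} even when $p$ divides it. The adjoint of the Leibniz rule for $\ad a$ is
\begin{equation}\label{e:leib}
\p_b\p_a^J=\sum_{j=0}^J\binom Jj\p_a^{J-j}\p_{R_j}.
\end{equation}

\begin{lemma}\label{l:cancel}
Let $F\in\Z\langle A\rangle$ satisfy $F\equiv0$ over $\F_p$, and let $q$ be a non-zero integer. Suppose that $\binom Jj/q$ is $p$-integral for every $j$ such that $\p_{R_j}F\not\equiv0$ over $\Q$. If $G$ has $p$-integral coefficients and $q^{-1}\p_b\p_a^JF\equiv G$ over $\Q$, then $G\equiv0$ over $\F_p$.
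\end{lemma}

\begin{proof}
Let $P\in\Lie_\Z(A)$. By \eqref{e:leib}, $(G,P)$ is a combination, with $p$-integral coefficients, of the integers $(\p_a^{J-j}\p_{R_j}F,P)$. All of these are divisible by $p$.
\end{proof}

\begin{lemma}\label{l:core}
Fix $k,l$. If $\sum_zc_z\,a^kza^l\equiv0$, where the words are regular and their cores $z$ have a common length at least two, then $\sum_zc_zz\equiv0$.
\end{lemma}

\begin{proof}
Take $J=k+l$ and $q=\binom Jk$. By \eqref{e:exp}, $q^{-1}\p_b\p_a^J(a^kza^l)\equiv(-1)^l\p_bz$ over $\Q$. Since $\p_az=0$, this settles the case $p=0$.

For $p>0$ lift the $c_z$ to integers and apply Lemma~\ref{l:cancel}. If $\p_{R_j}(a^kza^l)\ne0$, the word has the prefix $a^kba^{j-k}$ or the suffix $a^{j-l}ba^l$. In the first case $p\nmid\binom jk$, so $\binom Jj/q=\binom{l}{j-k}/\binom jk$ is $p$-integral. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:supp}]
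Null words are $\equiv0$. Suppose that $w$ is a shortest non-empty regular word with $w\equiv0$ that is not null. After choosing $a$ and possibly reversing $w$, we have $w=a^kza^l$ with $k\le l$ and $l\ge1$. If $z$ is a letter then $(R_{k+l},w)=\pm\binom{k+l}k\ne0$. So $|z|\ge2$, and $z$ is null by Lemma~\ref{l:core}. In particular $z=bxb$ with $x$ a palindrome.

If $k=l$, then $w$ is a palindrome that is not null. Hence $p\ne2$ and $z=b^r$ with $r\ge3$ odd. Then \eqref{e:exp} with $j=k$ gives $2b^{r-1}a^l\equiv0$, contrary to minimality.

If $k<l$, the same formula shows that $xba^l$ is null, so $x=(a^lb)^sa^l$ by Lemma~\ref{l:words}. Now $w$ contains $aba$, so $p\ne2$. Thus $bxb$ and $xba^l$ are both even palindromes. This is impossible, because their numbers of $b$'s differ by one.
\end{proof}

From now on we use Theorem~\ref{th:supp} without comment.

\section{The case of at most two letters other than $a$}\label{s:two}

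For $w=\w{i,j,h}$ and $N=i+j+h$ put
\begin{equation}\label{e:f}
f_w(s)=(-1)^s([R_s,R_{N-s}],w)=(-1)^{i+h}\Bigl(\binom si\binom{N-s}h-(-1)^N\binom{N-s}i\binom sh\Bigr).
\end{equation}
By Lazard elimination, the linear relations modulo $\equiv$ between these words are exactly the relations between the vectors $(f_w(s))_{0\le s<N/2}$. Since the shuffle product of $a$ and $w$ is $\equiv0$ \cite{Ree}, we also have
\begin{equation}\label{e:sh}
(i+1)\w{i+1,j,h}+(j+1)\w{i,j+1,h}+(h+1)\w{i,j,h+1}\equiv0 .
\end{equation}

\begin{proposition}\label{p:two}
Let $p\ne2$. A non-trivial proportional pair of regular words with at most two letters other than $a$, counted with multiplicity, is of type {\rm F1} or {\rm F2}.
\end{proposition}

\begin{proof}
This is clear when there is at most one such letter. If $b\ne b'$, the coefficient of a regular word $a^iba^jb'a^h$ in $[R_s(b),R_{N-s}(b')]$ is $\pm\binom si\binom{N-s}h$. It is non-zero exactly when $i\le s\le i+j$, so such words form only trivial pairs.

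Now let $w=\w{i,j,h}$ be regular and not null, with $i\le h$, and put $M=j+h$. Then $f_w(s)=0$ for $s<i$, while $f_w(i)$ is $\pm\binom Mh$ or $2\binom Mh$, which is non-zero. So two distinct proportional words of this form share $i$ and $M$, and $i<M$.

If $M\ge p$, regularity forces $jh=0$, so the words are $\w{0,0,M}$ and $\w{0,M,0}$. Their values at $s=1$ are $0$ and $2$, a contradiction. If $M<p$, then \eqref{e:f} gives
\[ \frac{f_w(i+1)}{f_w(i)}=\frac{(i+1)j^*}{M},\qquad j^*=\begin{cases}j+(-1)^j&\text{if }h=i+1,\\ j&\text{otherwise.}\end{cases} \]
As $0\le j^*\le M$, the two words have the same integer $j^*$. So one has $h=i+1$ and middle exponent $j$, and the other has middle exponent $j+(-1)^j$. This is F2.
\end{proof}

\begin{proposition}\label{p:table}
Each line of the table gives a relation $u\equiv cv$, where $c$ is the stated ratio. It holds over $\Q$, except for {\rm S8}, which holds over $\F_5$.
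\end{proposition}

\begin{proof}
For F1, read off the coefficients of $R_N$. For F2 use \eqref{e:sh}. Its first word is the reversal of its last if $h=i$, and is null if $h=i+1$.

For F3 we use induction, starting from $\alpha_2=\beta_2$. Let $\sigma$ exchange $a$ and $b$. For even $n\ge4$ we have $\p_b\alpha_n=-\alpha_{n-1}$ and $\p_a\alpha_n=\sigma\alpha_{n-1}$, and the same relations hold for $\beta_n$ modulo $\equiv$. For odd $n\ge3$ we have $\p_b\alpha_n\equiv\p_b\beta_n\equiv0$, $\p_a\alpha_n\equiv-2\alpha_{n-1}$ and $\p_a\beta_n\equiv(-1)^{(n+1)/2}\beta_{n-1}$. Now apply Lemma~\ref{l:basic}(i).

Formula \eqref{e:f} gives the following vectors.
\begin{equation}\label{e:val}
\begin{array}{lll}
\w{0,3,0}:(2,2), & \w{0,2,1}:(-3,-3), & \w{0,1,2}:(3,1),\\
\w{0,0,3}:(-1,0), & \w{1,0,2}:(0,-1), & \\
\w{0,4,2}:(15,10,5), & \w{0,3,3}:(-20,-10,-4), & \w{0,2,4}:(15,5,1),\\
\w{1,4,2}:(0,-15,-25,-30), & \w{1,3,3}:(0,20,20,16), & \w{1,2,4}:(0,-15,-10,-3).
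\end{array}
\end{equation}
The words of S1 and S2 are killed by $\p_a$. Under $\p_b$ these two relations become
\[ \w{0,1,2}-\w{0,2,1}\equiv-2\bigl(\w{0,0,3}-\w{0,3,0}\bigr),\qquad\w{0,2,4}+\w{0,4,2}\equiv-\tfrac32\w{0,3,3}, \]
which hold by \eqref{e:val}.

Next let $u,v$ have end runs $k,l$ and $k',l'$, with $k+l=k'+l'$. If $b^{-1}\Phi_t(u)\equiv c_0\,b^{-1}\Phi_t(v)$ for all $t$, then \eqref{e:exp} and Lemma~\ref{l:basic}(iii) give $u\equiv(-1)^{k-k'}\frac{k'!\,l'!}{k!\,l!}c_0v$. For F4 take $c_0=1$: the two sides agree for $t\le1$, and the only word at $t=2$ is an even palindrome. For S3--S7 the condition at $t=0$ is trivial or follows from S1 or S2. After null words are deleted, the other conditions reduce to the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
\text{S3, S5}: & c_0=1, & \w{2,3,1}\equiv-\w{3,2,1},\quad\w{2,3,2}\equiv-2\w{3,2,2};\\
\text{S4}: & c_0=-2, & \w{2,1,1}\equiv-3\w{3,0,1},\quad\w{2,1,2}\equiv-6\w{3,0,2};\\
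\text{S6, S7}: & c_0=-\frac34, & \w{4,2,2}\equiv c_0\w{3,3,2},\quad2\w{4,2,3}\equiv c_0\w{3,3,3},\\
 & & 2\w{4,2,1}+\w{2,4,1}\equiv3c_0\w{3,3,1}.
\end{array}
\]
The last one follows from \eqref{e:val}, and the others are instances of F2.

For S8, the pairs $(\p_b\p_a^ju,\p_b\p_a^jv)$ with $j=2,3,4$ are equivalent to
\[ \bigl(\w{0,2,1}+2\w{1,0,2},\ \w{0,0,3}\bigr),\qquad(3b^2a^2,\ -4b^2a^2),\qquad(0,\ 10b^2a), \]
and they vanish for other $j$. By \eqref{e:val}, the first entry is always three times the second modulo $5$.
\end{proof}

\section{The case $xba^t\sim\tilde xba^t$}

In \S5--\S8 we assume that $p\ne2$ and that Theorem~\ref{th:main} holds for words shorter than $n$.

\begin{lemma}\label{l:rev}
Let $z\ne\tilde z$ be a core with at least three letters other than $a$. Let $t\ge1$, and let $za^t$ and $\tilde za^t$ be regular of length at most $n$. Suppose that $\mu\ne0$ and
\[ \eps\,b^{-1}\tilde za^t\equiv\mu\,b^{-1}za^t\qquad\text{for all }b\ne a. \]
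Then, after possibly replacing $(z,\mu)$ by $(\tilde z,1/\mu)$, one of the following holds for some letter $b$:

{\rm(i)} $z=\w{0,j+1,j,0}$ with $j\ge2$ even, $t=j-1$ and $\mu=1$;

{\rm(ii)} $z=\w{0,j+1,j,0}$ with $j\ge2$ even, $t=j$ and $\mu=2$;

{\rm(iii)} $z=b^3ab^2$, $t=1$ and $\mu=2/3$.

\noindent In each case $5<p$, and therefore $\mu\ne-1$.
\end{lemma}

\begin{proof}
If $z=bxb'$ with $b\ne b'$, then $xb'a^t$ and $\tilde xba^t$ are both even palindromes, although their numbers of $b$'s differ by one. So $z=bxb$ with $x\ne\tilde x$. By Lemma~\ref{l:words}(i) and the induction hypothesis, the pair $(xba^t,\tilde xba^t)$ is exceptional. We go through the table.

The pair is not of type F1: each word has two letters other than $a$, and if $a$ occurred only once the words would be equal.

Suppose it is of type F2 with two $b$'s. The words are then $\w{j,j+1,t}$ and $\w{j+1,j,t}$ with $j$ even, and their end runs force $t\in\{j-1,j\}$. This gives (i) and (ii). If it is of type F2 with two $a$'s, the words are $b^hab^{j+1}a$ and $b^{h+1}ab^ja$, with $h\le1$ and $j\ge2$ even. Here $b^hab^j$ must be the reversal of $b^{h+1}ab^{j-1}$, so $h=1$ and $j=2$. This gives (iii). The values of $\mu$ come from the table.

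In F3 the words would be $(ba)^s$ and $(ab)^{s-1}ba$ with $s\ge3$, but both contain $aba$. In F4, S4, S5 and S7 the words have no common suffix $ba^t$, whichever way they are oriented and their letters named. In S1, S2, S3, S6 and S8 such a suffix exists, but deleting it never leaves two words that are reversals of each other.

The inequality $5<p$ follows from the regularity of $z$.
\end{proof}

\section{The case $a^kza^l\sim a^{k'}z'a^{l'}$: the end runs}

In \S6--\S8, $u\sim v$ is a non-trivial pair of regular words of length $n$. By Proposition~\ref{p:two} we may assume that, for each letter, at least three letters of $u$ differ from it. Choose $a$ with $\p_au\not\equiv0$, and write
\[ u=a^kza^l,\qquad v=a^{k'}z'a^{l'},\qquad d=k+l\ge1,\qquad d'=k'+l'\ge1. \]
Every word that occurs with a non-zero coefficient in the expansions below is a factor of $u$, $\tilde u$, $v$ or $\tilde v$, and so is regular. In the next two lemmas we normalize so that $k\le l$, $k'\le l'$ and $k\le k'$.

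\begin{lemma}\label{l:low}
If $k<k'$, then $z=ba^ly$ with $y$ an even palindrome, $k'=k+1$, and $\p_x\p_a^ju\equiv0$ over $\Q$ for all $j<k'$ and all letters $x\ne a$.
\end{lemma}

\begin{proof}
For $j<k'$ we have $\p_x\p_a^jv=0$, so $\p_x\p_a^ju\equiv0$ over $K$. Let $b$ be the first letter of $z$, and take $j=k$ in \eqref{e:exp}. If $k<l$, then $b^{-1}za^l\equiv0$. If $k=l$, then $z$ is a palindrome, because $\mu\ne-1$ in Lemma~\ref{l:rev}. Its length is odd since $u$ is not null, so again $b^{-1}za^l\equiv0$. In both cases $b^{-1}za^l$ is an even palindrome $a^lya^l$, and $\p_x\p_a^ju\equiv0$ over $\Q$ for $j\le k$. By regularity, $k=0$ or $k+l<p$. The word $z$ is not null, since it contains $a$ and an odd number of $b$'s.

Suppose that $k'\ge k+2$, and take $j=k+1$. If $l\ne k+1$, we obtain $a^lya^{l-1}\equiv0$, which is false. If $(k,l)=(0,1)$, we obtain $z\equiv0$, which is also false. If $l=k+1\ge2$, we obtain the relation of Lemma~\ref{l:rev} with $t=k$ and $\mu=-(k+1)$. Either $z$ is an odd palindrome and $\mu=1$, or case (ii) of that lemma holds with $k\ge2$ and $\mu=2$. Both are impossible because $2k+1<p$.
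\end{proof}

\begin{lemma}\label{l:runs}
All of $k,l,k',l'$ are less than $p$.
\end{lemma}

\begin{proof}
Let $p>0$. We use the following consequence of regularity. For $j\ge p$, an end of a word whose end run is $e\ge1$ contributes to $\p_{R_j}$ only if $e=j$. If moreover the other end run is positive, the contribution (for the appropriate letter $b$) is a word with $a$ at exactly one end, which is not null.

\smallskip
{\bf A. $k<k'$.} We use Lemma~\ref{l:low}, which gives $k'<p$. If $l<p$, then $\p_{R_j}u=0$ for all $j\ge p$, and hence $l'<p$. Suppose that $l\ge p$. Then $k=0$ and $k'=1$. In characteristic $p$ we have $\p_a^pw=a^{-p}w-wa^{-p}$. Since $\p_a^pu=-ba^lya^{l-p}\not\equiv0$, we get $l'\ge p$. Applying $\p_b\p_a$ gives $a^lya^{l-1}\sim b^{-1}z'a^{l'}$. By regularity the second word begins with fewer than $p-1\le l-1$ letters $a$, so this pair is exceptional. But in the table a word $a^lya^{l-1}$, with $l\ge3$ and $y$ an even palindrome, occurs only in F2, where both end runs of its partner equal $l-1$. This is a contradiction.

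\smallskip
In the remaining cases $k=k'$. We suppose that $l\ge l'$ and $l\ge p$, and seek a contradiction.

\smallskip
{\bf B. $k=0$.} Applying $\p_a$ gives an exceptional pair $(za^{l-1},z'a^{l'-1})$. The words in exceptional pairs that begin with $b$, end with $a^2$ and have at least three $b$'s are $(b^2a^2)^s$, $ba^2(b^2a^2)^s$, $(ba^2)^r$ and $\w{0,3,0,3}$. Only the first has a partner beginning with $b$. Hence $l=p=3$ and $v=(ba)^{2s}a$, which is not regular.

\smallskip
{\bf C. $1\le k<l$.} Applying $\p_{R_l}$ shows that $l'=l$. Let $b$ be the first letter of $z$. By regularity neither $b^{-1}za^l$ nor $b^{-1}z'a^l$ begins with $a^l$. So applying $\p_b\p_a^k$ shows that these words form an exceptional pair. They have the same final run $l\ge3$, so the pair is of type F2 with two $b$'s. Regularity forces both middle exponents to be $0$, whereas in F2 they differ.

\smallskip
{\bf D. $k=l$.} All four end runs are equal. If $u\equiv cv$, then
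\[ b^{-1}\bigl(z+\eps\tilde z-c(z'+\eps\tilde z')\bigr)a^t\equiv0 \]
for $t=k$ and all $b\ne a$. By regularity no word here begins with $a$, so applying $\p_a$ repeatedly gives the same relation for all $t\le k$. By \eqref{e:exp} and Lemma~\ref{l:basic}(iii), $a^{k-1}za^{k-1}\sim a^{k-1}z'a^{k-1}$. But no exceptional pair has four equal end runs greater than $1$.
\end{proof}

\begin{proposition}\label{p:master}
There is a non-zero $c\in K$ such that
\begin{equation}\label{e:M}
t!\;B^{-1}\Phi_t(u)\equiv c\;t'!\;B^{-1}\Phi_{t'}(v)\qquad\text{whenever }\ t'-t=d'-d,
\end{equation}
for every letter $B\ne a$. A side with a negative index is read as $0$. If $t,t'\ge1$, then \eqref{e:M} holds for every non-empty word $B$ not containing $a$.
\end{proposition}

\begin{proof}
Let $F=u-c_1v\equiv0$, with $c_1$ lifted to an integer if $p>0$. By \eqref{e:exp} and Lemma~\ref{l:runs}, the first assertion follows once we may divide the relation $\p_b\p_a^JF\equiv0$ by $J!$, for $0\le J\le\max(d,d')$. This is immediate if $p=0$, and also if $k'=0$, since then $J<p$.

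Otherwise we use Lemma~\ref{l:cancel} with $q=J!$. For $j<k'$ we have $\p_{R_j}F\equiv0$ over $\Q$, by Lemma~\ref{l:low} and \eqref{e:leib}. For $j\ge p$ we have $\p_{R_j}F=0$. Indeed, positive end runs do not contribute, and if $k=0$ then $u=ba^lya^l$ with $l<p$. Finally let $k'\le j<p$ and $j\le J$. Since $J\le k'+p-1$, the number $\binom Jj/J!=1/(j!\,(J-j)!)$ is $p$-integral.

If $t,t'\ge1$, all words in \eqref{e:M} end with $a$. On such words $\p_x$ acts as $x^{-1}$ for $x\ne a$, which gives the last assertion.
\end{proof}

Reversing or interchanging $u$ and $v$ changes only the constant in \eqref{e:M}, so we now drop the normalization of the end runs. By Lemma~\ref{l:runs}, $t!$ is invertible whenever $\Phi_t\ne0$, and $\binom lt\ne0$ for $0\le t\le l$. In particular the factorials may be omitted when $d=d'$.

\section{The case $z'\in\{z,\tilde z\}$}\label{s:same}

We may assume that $z'=z$. Then $d=d'$ and $k\ne k'$. Let $b$ be the first letter of $z$.

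\medskip
{\bf A. $z=\tilde z$.} We may assume that $k<k'\le l'<l$. Taking $t=l$ in \eqref{e:M} shows that $b^{-1}za^l$ is an even palindrome. By Lemma~\ref{l:words}(ii), $z=b(a^lb)^{r-1}$ with $r$ odd and $l$ even. So $z$ is not null, and $t=0$ gives $c=1$. Since
\[ \binom k2+\binom l2-\binom{k'}2-\binom{l'}2=(l-k')(l-l')\ne0, \]
taking $t=2$ shows that $b^{-1}za^2$ is null. Hence $l=2$, $k=0$ and $k'=l'=1$. This is F4.

\medskip
{\bf B. $z\ne\tilde z$.} Again $t=0$ gives $c=1$. Then $t=1$ gives the relation of Lemma~\ref{l:rev} with $t=\mu=1$. So $5<p$, and we may assume that $z=\w{0,3,2,0}$ and $k<k'$. Now \eqref{e:M} reads
\[ \Bigl(\binom lt-\binom{l'}t\Bigr)\w{3,2,t}\equiv\Bigl(\binom kt-\binom{k'}t\Bigr)\w{2,3,t}. \]
For $t\ge3$ both sides must vanish, by Lemma~\ref{l:rev}. The only null word involved is $\w{3,2,3}$, so $k'\le2$ and $l\le3$. For $t=2$ we obtain $\binom l2+2\binom k2=\binom{l'}2+2\binom{k'}2$. Both sides are at most $5$, so this is an equality of integers. Its solutions are $(k,l,k',l')=(0,1,1,0)$ and $(1,3,2,2)$, which give S3 and S5.

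\section{The case $z'\notin\{z,\tilde z\}$}\label{s:diff}

\subsection{The case $z'=b^r$ with $r$ odd and $d'=p$}

Let $k'<l'$. The right side of \eqref{e:M} vanishes for $t'\le1$. It does not vanish for $t'=2$, because $\binom{k'}2+\binom{l'}2=k'^2$ in $K$.

The core $z$ contains $d'-d\ge1$ letters $a$. The left side of \eqref{e:M} must be non-zero at $t=2-(d'-d)$, so $d'-d\le2$. If $d'-d=1$, then $z$ is not null, which contradicts the relation at $t=0$. Hence $z$ has two $a$'s and $t'=t+2$.

If $l'=2$, then $p=3$ and we may take $u=za$. The relation at $t=1$ says that $b^{-1}za$ is null, although it has three $a$'s. So $l'\ge3$.

Take $B=b^{r-1}$ and $t'\ge l'$. We find, after possibly reversing $u$, that $z=b^{r-1}a^2b$ and $l=l'-2$. Hence $k=k'$. The relation at $t=0$ shows that $b^{r-2}a^2b$ is equivalent to a multiple of $b^{r-1}a^2$. By Proposition~\ref{p:two} it is null, so $r=3$.

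As $k+l=p-2$ is odd, $k\ne l$. If $k<l$, then $t=l$ gives $\w{0,2,l}\sim\w{0,0,l+2}$, contrary to Proposition~\ref{p:two}. If $k>l$, then $t=k$ shows that $a^2b^2a^k$ is null. So $k=2$, $l=1$ and $p=5$. This is S8.

\subsection{Reduction to an exceptional pair}

From now on neither word is of the kind just treated. Put $\rho(u)=z$ if $z$ is not null, and $\rho(u)=za$ if it is. Define $\rho(v)$ in the same way. These words are regular and not null, and $\p_a\rho(u)\equiv\p_a\rho(v)\equiv0$. They are shorter than $n$, by the choice of $a$.

If $z$ is not null, the left side of \eqref{e:M} first fails to vanish at $t=0$, where it is equivalent to $\p_B\rho(u)$. If $z$ is null, this happens at $t=1$, where it equals $(l+\eps k)\p_B\rho(u)$. Here $l+\eps k\ne0$: either $|z|$ is even and $k\ne l$, or $z$ is an odd power of a letter and $d\ne p$. The same applies to $v$. Hence $\rho(u)\sim\rho(v)$, and this pair is exceptional.

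Suppose that $a$ does not occur in this pair. Then $d=d'$, and we may assume that $l$ is the largest end run. Take $t=l$, and let $B$ be $z$ without its last letter. The only word with prefix $B$ and the multi-degree of $z$ is $z$. So the right side of \eqref{e:M} is zero and the left side is not, a contradiction.

Thus all words are in two letters $a,b$, and each letter occurs at least three times in $u$. An asterisk will denote a line of the table with $a$ and $b$ exchanged. Up to reversal, each of $\rho(u),\rho(v)$ is a core, or a null core followed by $a$, and has at least three $b$'s. This leaves the possibilities
\[ \mathrm{F1}^*,\quad\mathrm{F2}^*\ (i\ge1),\quad\mathrm{F3}^*\ (\text{odd length}),\quad\mathrm{F4}^*,\quad\mathrm{S1},\quad\mathrm{S2},\quad\mathrm{S4}^*,\dots,\mathrm{S8}^* . \]
When neither core is null, $d=d'$ and $z\equiv cz'$, so $c$ is read from the table. We shall also use the following property of the table.
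\begin{quote}
$(\dagger)$ A word that contains $b^3$, at least four $a$'s and at least four $b$'s lies in no exceptional pair.
\end{quote}

\subsection{The case $\mathrm{F1}^*$}

{\bf A. $z=b^iab^j$ and $z'=b^{i'}ab^{j'}$, with $i>i'\ge j'>j\ge1$.} Here $d=d'\ge2$. Taking $B=b^i$ gives $\binom lt ab^ja^t\equiv0$ for $t\ge1$. So $l\le1$, and $j$ is even if $l=1$. For $t\ge2$ take successively $B=b^{i'}$, $b^{j'}$ and $b$. This gives $l',k',k\le1$. Thus all four end runs are $1$, and $j$ is even.

Now take $t=1$ and $B=b^{i-1}$. We get $i'=i-1$, $j'=j+1$ and $bab^ja\equiv\nu c\,ab^{j+1}a$, where $\nu=2$ if $i'=j'$ and $\nu=1$ otherwise. By F1, $c=-(j+1)/i$, and by F2, $\nu c=-(j+1)/2$. So $i=2\nu$ in $K$. Since $4\le i<p$, we have $i=4$ and $j=2$. The pair $(u,v)$ is $\mathrm{S2}^*$.

\medskip
{\bf B. $z=b^iab^j$ and $z'=b^r$, with $i\ge j\ge1$.} Here $d'=d+1\ge3$. We may assume that $k'\le l'$, so $l'\ge2$. Take $t'\ge l'$, first with $B=b^{r-1}$ and then with $B=b$. We find that $z=b^{r-1}ab$, $l=l'-1$ and $k\le l$.

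For $t=l$ and $B=b^{r-2}$, the relation says that $\w{0,1,l}-\delta\w{1,0,l}$ is equivalent to a multiple of $\w{0,0,l+1}$. Here $\delta=1$ if $r=3$ and $k=l$, and $\delta=0$ otherwise. By \eqref{e:sh}, $(1+\delta)\w{1,0,l}$ is also equivalent to such a multiple. So $\w{1,0,l}$ is null by Proposition~\ref{p:two}. Therefore $l=k=k'=1$ and $l'=2$.

Taking $t=1$ and $B=b^{r-1}$ gives $aba\equiv2c\,ba^2$, so $c=-1$. Taking $t=0$ gives $z\equiv-(2+(-1)^{r-1})b^ra$, whereas $z\equiv-r\,b^ra$ by F1. Since $3\le r<p$, we get $r=3$. The pair is $\mathrm{S1}^*$.

\subsection{The case $\mathrm{F2}^*$}

Here $z=b^iab^{j+1}ab^h$ and $z'=b^iab^jab^{h+1}$, with $i\ge1$. The instance $(i,j,h)=(1,0,1)$ belongs to $\mathrm{F3}^*$ and is treated below.

Take $t=1$. With $B=b^{h+1}$ we get $k'=0$, so $d=l'<p$. If $h=i+1$, then $B=b^h$ gives $k=0$. If $h=i$, then $z$ is an odd palindrome. In both cases $\Phi_1(u)=d\,za$, and so
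\[ b^{-1}za\equiv c\,b^{-1}z'a . \]
If $i\ge2$, applying $\p_a$ gives $b^{-1}z\equiv c\,b^{-1}z'$. By Proposition~\ref{p:two}, $h=i$ and $c=-(i+1)/(j+1)$. But $z\equiv cz'$ requires twice this value, and $c\ne0$. Hence $i=1$, $h\le2$ and
\[ ab^{j+1}ab^ha\equiv c\,ab^jab^{h+1}a . \]
If this pair is exceptional, it must be $\mathrm{S1}^*$, with $j=0$ and $h=2$. Its ratio is then $-2$, whereas $c=-3$. So the pair is trivial, which means that $j=h=2$. Thus $u=bab^3ab^2a^d$ and $v=bab^2ab^3a^d$. If $d\ge2$, then $t=2$ gives $ab^3ab^2a^2\sim ab^2ab^3a^2$, contrary to $(\dagger)$. So $d=1$ and the pair is $\mathrm{S3}^*$.

\subsection{The case $\mathrm{F3}^*$}

Here $z=(ba)^sb$ with $s\ge2$. We have $b^{-1}\Phi_t(u)=\bigl(\binom kt+\binom lt\bigr)(ab)^sa^t$, and $(ab)^sa^t$ is never null.

If $s$ is odd, then $z'=b^2(a^2b^2)^{(s-1)/2}$ is null, $t'=t+1$, and we may assume that $k'<l'$. If $l'\ge3$, then $t'=l'$ and $B=b^2$ give $(a^2b^2)^{(s-1)/2}a^{l'}\equiv0$, which is false. So $l'\le2$, and the relations with $t\ge2$ give $k,l\le1$.

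If $s$ is even, then $z'=b(a^2b^2)^{s/2}$. Taking $t=1$ and $B=b^2$ gives $k'=0$, so $b^{-1}\Phi_t(v)=\binom dt(a^2b^2)^{s/2}a^t$. The word here is null for $t=2$, whence $\binom k2+\binom l2=0$. If $d\ge3$, then $t=d$ forces $\{k,l\}=\{0,d\}$, which contradicts this equation. So $l'=d\le2$ and $k,l\le1$.

In both cases $u$ is alternating and $v$ is a factor of $aabbaabb\cdots$. Up to reversal, each of these two periodic words has at most one non-null factor of a given multi-degree. So the pair is of type F3.

\subsection{The cases S1 and S2}

{\bf S1.} Here $z=\w{0,2,1,0}$, $z'=\w{0,3,0,0}$, $c=-2$ and $3<p$. Taking $t=1$ and $B=b^2$ gives $k'=0$. So $d<p$ and
\[ \binom lt\w{2,1,t}-\binom kt\w{1,2,t}\equiv-2\binom dt\w{3,0,t}. \]
For $t=1$ this gives $3l=2d$, that is, $l=2k$ in $K$. In particular $k,l\ge1$. For $t=d$ it then shows that $\w{3,0,d}$ is null. So $d=3$ and $(k,l)=(1,2)$, which is S4.

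\medskip
{\bf S2.} Here $z=\w{0,4,2,0}$, $z'=\w{0,3,3,0}$, $c=-3/4$ and $6<p$. The relation is
\[ \binom lt\w{4,2,t}+\binom kt\w{2,4,t}\equiv-\frac34\Bigl(\binom{k'}t+\binom{l'}t\Bigr)\w{3,3,t}. \]
For $t=1$, the values at $s=2$ in \eqref{e:val} give $10l+25k=15(k+l)$. So $l=2k$ in $K$, and hence $k,l\ge1$ and $k\ne l$. For $t=2$ we get $\binom l2=\binom{k'}2+\binom{l'}2$.

If $\{k,l\}=\{k',l'\}$, then $\binom k2=0$. So $(k,l)=(1,2)$, which is S6. Otherwise let $t$ be the largest of the four end runs. Only one word survives in the relation, so it is null. This requires $l=4$ or $k=2$. Hence $(k,l)=(2,4)$ and $k'=l'=3$, which is S7.

\subsection{The remaining cases}

We show that none of these occurs. In $\mathrm{F4}^*$ and $\mathrm{S4}^*$ the cores are
\[ z=(bab)^r,\quad z'=b^2(ab^2)^{r-1}\qquad\text{and}\qquad z=bab^2abab^2,\quad z'=b^3a^2b^3 . \]
In both, $z'$ is an even palindrome and $d'\ge2$, so we may assume that $k'<l'$ and $l'\ge2$. Take $t'=l'$, with $B=b^2$ and $B=b^3$ respectively. We obtain $(ab^2)^{r-1}a^{l'}\equiv0$ and $a^2b^3a^{l'}\equiv0$, both of which are false.

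In the other four cases we take $t=1$.

\smallskip
$\mathbf{S5^*}$: $z=bab^3ab^2ab^3$ and $z'=b^2ab^3ab^2ab^2$. With $B=b^3$ we get $k=0$. Then $B=b^2$ gives $l'\,ab^3ab^2ab^2a\equiv k'\,ab^2ab^3ab^2a$. By $(\dagger)$, $k'=l'=0$, contrary to $d'\ge1$.

\smallskip
$\mathbf{S6^*}$: $z=bab^4ab^2ab^2$ and $z'=bab^3ab^3ab^2$. With $B=b^2$ we get $k\,ab^2ab^4aba\equiv ck'\,ab^3ab^3aba$, so $k=k'=0$ by $(\dagger)$. Then $B=b$ gives $ab^4ab^2ab^2a\sim ab^3ab^3ab^2a$, contrary to $(\dagger)$.

\smallskip
$\mathbf{S7^*}$: $z=b^2ab^4ab^2ab^4$ and $z'=b^3ab^3ab^3ab^3$. With $B=b^3$ we get $k\,bab^2ab^4ab^2a\equiv cd\,ab^3ab^3ab^3a$. By $(\dagger)$, $k=0$ and $d$ vanishes in $K$. But then $1\le d=l<p$, a contradiction.

\smallskip
$\mathbf{S8^*}$: $z=b^2a^2b^2ab$ and $z'=b^2a^3b^3$. With $B=b^3$ we get $k'=0$. Then $B=b^2$ gives $a^2b^2aba\sim a^3b^3a$. This pair is neither trivial nor exceptional.

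\section{The case $p=2$}\label{s:p2}

Now the regular words are those with no factor $aba$, for any letters $a\ne b$. We show that all proportional pairs of regular words are trivial. Let $u\sim v$ be a shortest non-trivial pair, so that $u\equiv v$. Choose $a$ with $\p_au\not\equiv0$, and write $u=a^kza^l$ and $v=a^{k'}z'a^{l'}$ with $k\le l$, $k'\le l'$ and $k\le k'$. Then $l,l'\ge1$. The cores are not single letters, since otherwise $u=v=ba^l$.

If one of the four distinct words $u,\tilde u,v,\tilde v$ begins and ends with $a$, it has the form $a^ebx$. The {\em tail} $x$ begins with a letter other than $a$ and ends with $a$. Thus tails are not null, and equivalent tails are equal by minimality. If $v$ begins with $a$, then $\p_{R_e(b)}v$ is equivalent to the sum of the tails of those of $v,\tilde v$ that begin with $a^eb$. The same holds for $u$.

\medskip
{\bf A. $k\ge1$.} Group the four words according to their prefix $a^eb$. The sum of the tails in each group is $\equiv0$, so no group has one or two members. Hence all four end runs are equal, and $z\equiv z'$ by Lemma~\ref{l:core}. These cores are not palindromes, so $z'\in\{z,\tilde z\}$ by minimality. Then $(u,v)$ is trivial, a contradiction.

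\medskip
{\bf B. $k=k'=0$.} Applying $\p_a$ gives $za^{l-1}\sim z'a^{l'-1}$. By minimality $l=l'=1$ and $z'=\tilde z\ne z$. If $z=bxb$, then $xba\equiv\tilde xba$, and Lemma~\ref{l:words}(i) gives the contradiction $x=\tilde x$. If $z=bxb'$ with $b\ne b'$, then $xb'a$ and $\tilde xba$ are palindromes. So $\tilde x$ begins with $a$, and $xb'a=ab'\tilde x$ is not regular.

\medskip
{\bf C. $k=0<k'$.} Let $b$ be the first letter of $u$. Since $\p_bv=0$, we have $u=ba^lya^l$ with $y$ a palindrome.

Suppose that $l\ge2$. Then $\p_{R_1(b)}u=a^{l-1}ya^l$ is not null, and by minimality it is not equivalent to a single tail. Hence $k'=l'=1$ and $\p_a^2v=0$. So $ba^lya^{l-2}$ is a palindrome. It follows that $l=2$ and that $u$ ends with $aba^2$, contrary to regularity.

Thus $u=baya$. By regularity, $y=y'b'$, where $b'\ne b$ and $y'$ is non-empty and does not end with $a$. Since $\p_au=bay\not\equiv0$ and $y\equiv0$, we have $bay'\not\equiv0$. Now
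\[ \p_{R_1(b)}u=ya\not\equiv0,\qquad\p_{R_1(b')}u=bay'\not\equiv0 . \]
So, after a reversal, $v$ begins with $ab$ and ends with $b'a$. The first relation gives $v=abya$, and the second gives $aby'\sim bay'$. This is a shorter non-trivial pair, a contradiction.

\section{Proof of Theorem~\ref{th:main}}

Trivial pairs are proportional by Lemma~\ref{l:basic}. Each rational relation of Proposition~\ref{p:table} can be written $c_1u\equiv c_2v$ with coprime integers $c_1,c_2$, and then holds over $K$. If both words lie in the support, neither $c_1$ nor $c_2$ vanishes in $K$. So exceptional pairs are proportional, with the stated ratios.

For $p=2$ the converse was proved in \S\ref{s:p2}. For $p\ne2$ we argue by induction on the length. Proposition~\ref{p:two} covers the words in which all but at most two letters are equal. Every other non-trivial proportional pair falls under \S\ref{s:same} or \S\ref{s:diff}, where it was shown to be exceptional. \qed

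\begin{proof}[Proof of Corollary~\ref{cor:Z}]
We select the ratios $\pm1$ in the table. In F1 they occur only for trivial pairs. In F2 the number $j+1$ is odd, so they occur only when $h=i+1=j$. The only other instance is S3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zm}]
A relation over $\Z_m$ reduces to a relation over $\F_p$. So the first claim follows from Theorem~\ref{th:supp}. By Theorem~\ref{th:main}, a twin or anti-twin pair is trivial or exceptional. It is not S8, because $3\ne\pm1$ in $\F_5$. Finally, if $u\equiv cv$ over $\Q$, the integers $(P,u\mp v)$ with $P\in\Lie_\Z(A)$ are exactly the multiples of $(c\mp1)\gamma(v)$.
\end{proof}

\section{Words that are not regular}\label{s:irr}

We close with a family showing that regularity cannot be dropped from either theorem. Let $p$ be a prime and $r\ge2$. Consider the words
\[ w=\w{p-1-\delta_0,\dots,p-1-\delta_r},\qquad0\le\delta_i<p,\qquad\delta_0+\dots+\delta_r=p, \]
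and put $D_i=\delta_0+\dots+\delta_{i-1}$ and $\Delta(w)=\sum_{i=1}^r(-1)^{r-i}\binom{r-1}{i-1}D_i\in\F_p$.

\begin{proposition}
Over $\F_p$, such a word lies in the support if and only if $\Delta(w)\ne0$. Two such words with the same $r$ are twin (resp.\ anti-twin) if and only if their values of $\Delta$ are equal (resp.\ opposite).
\end{proposition}

\begin{proof}
The coefficient of $w$ in $R_{s_1}\cdots R_{s_r}$ comes from the factorization $w=\prod_ia^{e_i}ba^{f_i}$ with $e_i+f_i=s_i$, if there is one. All $e_i$ and $f_i$ are less than $p$, so the coefficient vanishes if some $s_i\ge p$. Since $w$ has $r(p-1)-1$ letters $a$, only the products $R_{p-1}^{i-1}R_{p-2}R_{p-1}^{r-i}$ remain.

Modulo $p$, the word $a^eba^f$ of the appropriate length has coefficient $1$ in $R_{p-1}$ and $f+1$ in $R_{p-2}$. In the $i$th product the factorization exists when $0<D_i<p$, and then $f_i=D_i-1$. So in all cases the coefficient is $D_i$ modulo $p$.

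By Lazard elimination it therefore suffices to test $w$ against the single Lie polynomial $(\ad R_{p-1})^{r-1}(R_{p-2})$. The coefficient of $w$ in it is $\Delta(w)$.
\end{proof}

For example, $aba^3ba^3$ and $a^2ba^3ba^2$ lie in the support over $\F_5$ and are twin there, although they do not form an exceptional pair.

\end{document}
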